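\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\br}[1]{\langle#1\rangle}
\allowdisplaybreaks

\title{The Langer--Schlosser--Warnaar Theta-Function Identity\\
by Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theta-function identity with which
Langer, Schlosser and Warnaar settled Kawanaka's conjecture. In suitable
coordinates, and with denominators cleared, the difference of the two sides of
the $n$-variable identity is a binary form of degree $2n$ with $2n+1$ zeros.
No residues are computed. Ruijsenaars' commutativity identity follows in a few
lines.

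\smallskip\noindent
\textit{Key words:} theta functions; elliptic hypergeometric series;
interpolation

\noindent
\textit{Mathematics Subject Classification:} 33D67; 33E05
\end{abstract}

\section{Introduction}

Many formulae for multivariable elliptic hypergeometric series arise by
specialising an identity between sums over the subsets of
$[n]:=\{1,\dots,n\}$. The summands are built from the theta function
\[
\theta(z)=\prod_{k\geq 0}\bigl(1-zp^k\bigr)\bigl(1-p^{k+1}/z\bigr),
\qquad z\in\C^{\ast},
\]
where $p$ is fixed and $\abs{p}<1$. This function satisfies
\begin{equation}\label{inv}
\theta(z)=-z\,\theta(1/z)
\end{equation}
and the three-term relation of Weierstrass (often named after Riemann)
\begin{multline}\label{three}
\theta(ac)\theta(a/c)\theta(bd)\theta(b/d)
-\theta(ad)\theta(a/d)\theta(bc)\theta(b/c)\\
=\frac{b}{c}\,\theta(ab)\theta(a/b)\theta(cd)\theta(c/d)
\end{multline}
for $a,b,c,d\in\C^{\ast}$, see \cite{Koornwinder} or
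\cite[Section~1.4]{Rosengren}. A basic example of a subset identity is
\begin{equation}\label{Ruij}
\sum_{\substack{I\subseteq[n]\\ \abs{I}=r}}
\prod_{\substack{i\in I\\ j\notin I}}
\frac{\theta(tx_i/qx_j)\theta(qx_i/x_j)}{\theta(x_i/x_j)\theta(tx_i/x_j)}
=\sum_{\substack{I\subseteq[n]\\ \abs{I}=r}}
\prod_{\substack{i\in I\\ j\notin I}}
\frac{\theta(tx_j/qx_i)\theta(qx_j/x_i)}{\theta(x_j/x_i)\theta(tx_j/x_i)},
\end{equation}
by which Ruijsenaars \cite[Theorem~A.2]{Ruijsenaars} showed that his difference
operators commute. (Here and below $a/bc$ means $a/(bc)$.)

Write $(a)_r=\theta(a)\theta(aq)\cdots\theta(aq^{r-1})$ and
$(a,b)_r=(a)_r(b)_r$. Our subject is the following identity, the main result
of \cite{LSW}.

\begin{thm}[Langer, Schlosser and Warnaar]\label{main}
Let $n\geq 0$ be an integer. For all $v,w,q,t,x_1,\dots,x_n\in\C^{\ast}$ at
which the two sides are defined,
\begin{align}
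&\sum_{r=0}^n\frac{(v,w)_r}{(qv/t,qw/t)_r}
\sum_{\substack{I\subseteq[n]\\ \abs{I}=r}}
\prod_{i\in I}
\frac{q\,\theta(vx_i/tw)\theta(tq^{-r}x_i/qw)}
{t\,\theta(vx_i/qw)\theta(q^{-r}x_i/w)}\notag\\
&\qquad\qquad\times\prod_{j\notin I}
\frac{\theta(x_j/q)\theta(q^{-r}x_j/tw)}{\theta(x_j/t)\theta(q^{-r}x_j/qw)}
\prod_{\substack{i\in I\\ j\notin I}}
\frac{\theta(tx_i/qx_j)\theta(qx_i/x_j)}{\theta(x_i/x_j)\theta(tx_i/x_j)}
\notag\\
&\quad=\sum_{r=0}^n\frac{(v,w)_r}{(qv/t,qw/t)_r}
\sum_{\substack{I\subseteq[n]\\ \abs{I}=r}}
\prod_{i\in I}
\frac{q\,\theta(x_i/q)\theta(q^rvx_i/t^2)}
{t\,\theta(x_i/t)\theta(q^rvx_i/tq)}\notag\\
&\qquad\qquad\times\prod_{j\notin I}
\frac{\theta(vx_j/tw)\theta(q^rvx_j/q)}{\theta(vx_j/qw)\theta(q^rvx_j/t)}
\prod_{\substack{i\in I\\ j\notin I}}
\frac{\theta(tx_j/qx_i)\theta(qx_j/x_i)}{\theta(x_j/x_i)\theta(tx_j/x_i)}.
\label{id}
\end{align}
\end{thm}

In \cite{LSW} a limit of the $p=0$ case is used to prove Kawanaka's conjecture
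on Macdonald polynomials, and the full identity is turned into a transformation
formula for elliptic hypergeometric series.

The proof in \cite[Section~2]{LSW} replaces $x_i$ by $x_i/u$ and studies the
difference of the two sides as an elliptic function of $u$. There are four
families of possible poles, which a symmetry reduces to two. The residues in
one family vanish by a recurrence in $n$, and those in the other cancel between
consecutive values of $r$. Liouville's theorem leaves a constant, and a second
recurrence shows it to be zero.

Later proofs have concentrated on the series transformation. Halln\"as,
Langmann, Noumi and Rosengren \cite{HLNR} derive it from \eqref{Ruij} by
principal specialisation and analytic continuation. The residue analysis is
then contained in the proof of \eqref{Ruij}, of which
\cite[Section~3]{GaiurRoubtsov} gives a recent account. Belousov, Derkachov,
Kharchev and Khoroshkin \cite{BDKK} compute the residues of the series directly,
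and Ohkawa and Shiraishi \cite{OS} treat the $p=0$ case by wall-crossing.
Related integral transformations are due to van de Bult \cite{Bult} and to
Rains and Rosengren \cite{RR}.

We observe that there is a direction in which the summands of \eqref{id} are
essentially polynomials. Let $w$ vary while $vw$ and all the ratios $x_i/w$ stay
fixed. After multiplication by a common denominator, every summand is then a
constant times a product of $2n$ factors $\theta(vz)\theta(wz)$, and by
\eqref{three} all such factors lie in one two-dimensional space. It therefore
suffices to check \eqref{id} at $2n+1$ points. One is $w=1$, where both sides
equal $1$. Another $n$ are given by $x_i=q$, where the identity reduces to its
$(n-1)$-variable case, and the last $n$ are their mirror images.

Thus the classification of poles, both residue calculations and the appeal to
Liouville's theorem all disappear. The only identities we assume are
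\eqref{inv} and \eqref{three}. In particular we do not use \eqref{Ruij}, which
is instead deduced in Section~\ref{secR}.

Several ingredients are not new. The reduction at $x_n=q$ is the second of the
two recurrences of \cite{LSW}, and the reflection \eqref{odd} is a variant of
\cite[Equation~(2.2)]{LSW}. Both are proved in full below. Lemma~\ref{interp} is
the uniqueness part of classical elliptic Lagrange interpolation, and fixing a
function by a degree bound and recursive specialisations is familiar from the
work of Korepin \cite{Korepin} and Izergin \cite{Izergin}. Our contribution is
the choice of variable, together with the extra point $w=1$, which makes these
ingredients sufficient.

\section{Proof of Theorem~\ref{main}}

\subsection{Preliminary remarks}

By continuity we may assume that $v,w,q,t$ and $x=(x_1,\dots,x_n)$ are generic.
We will impose, one at a time, the conditions $w=1$, $x_i=q$ and $x_i=tw/v$.
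Under each of them the argument of every theta function in a denominator of
\eqref{id} remains a nonconstant monomial. Hence all summands remain defined
for generic values of the other variables.

The whole identity can be written in terms of the single function
\[
g(z)=\frac{\theta(z/q)}{\theta(z/t)}.
\]
By $\theta(1)=0$ and \eqref{inv},
\begin{equation}\label{g}
g(q)=0,\qquad g(z)\,g(qt/z)=t/q.
\end{equation}
In particular
\[
\frac{\theta(tz/q)\theta(qz)}{\theta(z)\theta(tz)}
=\frac{g(tz)}{g(qtz)}=\frac{g(1/z)}{g(q/z)}.
\]
If we put
\[
C_r(v,w)=\Bigl(\frac qt\Bigr)^r\frac{(v,w)_r}{(qv/t,qw/t)_r}
=\prod_{k=1}^r\frac qt\,g(q^kv)\,g(q^kw)
\]
and let $r$ stand for $\abs{I}$, the two sides of \eqref{id} are therefore
\begin{align}
L(x;v,w)&=\sum_{I\subseteq[n]}C_r(v,w)
\prod_{i\in I}\frac{g(tq^{-r}x_i/w)}{g(vx_i/w)}
\prod_{j\notin I}\frac{g(x_j)}{g(q^{-r}x_j/w)}
\prod_{\substack{i\in I\\ j\notin I}}\frac{g(x_j/x_i)}{g(qx_j/x_i)},
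\label{L}\\
R(x;v,w)&=\sum_{I\subseteq[n]}C_r(v,w)
\prod_{i\in I}\frac{g(x_i)}{g(q^rvx_i/t)}
\prod_{j\notin I}\frac{g(q^rvx_j)}{g(vx_j/w)}
\prod_{\substack{i\in I\\ j\notin I}}\frac{g(x_i/x_j)}{g(qx_i/x_j)}.
\label{R}
\end{align}
Both are symmetric in $x_1,\dots,x_n$. Since $g(qt/a)/g(qt/b)=g(b)/g(a)$, the
involution $x_i\mapsto\bar x_i:=qtw/vx_i$ turns each of the three products in
\eqref{L} into the corresponding product in \eqref{R}. So $F:=L-R$ satisfies
\begin{equation}\label{odd}
F(\bar x;v,w)=-F(x;v,w).
\end{equation}

The three-term relation enters only through the next lemma.

\begin{lem}\label{interp}
Fix $e\in\C^{\ast}$ and $m\geq 1$, and put
$\br{a,b}=b\,\theta(a/b)\theta(e/ab)$. Let $f(w)$ be a linear combination of
products $\br{w,z_1}\cdots\br{w,z_m}$, where the coefficients and the $z_k$ do
not depend on $w$. If $f$ vanishes at points $w_0,\dots,w_m$ such that
$\br{w_k,w_l}\neq 0$ for $k\neq l$, then $f=0$.
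\end{lem}

\begin{proof}
By \eqref{inv}, $\br{a,b}=-(e/a)\theta(a/b)\theta(ab/e)$. Dividing $a,b,c,d$ by
$\sqrt e$ in \eqref{three} and multiplying the result by $e^2/ab$ thus gives
\[
\br{a,c}\br{b,d}-\br{a,d}\br{b,c}=\br{a,b}\br{c,d}.
\]
With $X(a)=\br{a,w_0}$ and $Y(a)=\br{a,w_1}/\br{w_0,w_1}$, the case
$(c,d)=(w_0,w_1)$ reads
\[
\br{a,b}=X(a)Y(b)-Y(a)X(b).
\]
Hence $f(w)=H(X(w),Y(w))$ for a homogeneous polynomial $H$ of degree $m$, and
the $m+1$ vectors $(X(w_k),Y(w_k))$ are pairwise linearly independent. As $H$
vanishes at all of them, $H=0$.
\end{proof}

For $p=0$ we have $\br{w,z}=(z+e/z)-(w+e/w)$, so that $f$ is an ordinary
polynomial in $w+e/w$.

\subsection{Proof of Theorem~\ref{main}}

We show that $F=0$ by induction on $n$. If $n=0$ then $L=R=1$, so let $n\geq 1$.

\medskip\noindent\textit{The zeros.}
We claim that
\begin{equation}\label{zeros}
F=0\quad\text{if}\quad w=1,\quad\text{or}\quad x_i=q,\quad\text{or}\quad
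x_i=tw/v\qquad(i\in[n]).
\end{equation}
If $w=1$ then $C_r$ contains the factor $g(q)=0$ for $r\geq1$. Only
$I=\varnothing$ contributes, and $L=R=1$.

Next let $x_n=q$, and write
\[
x'=(x_1/q,\dots,x_{n-1}/q),\qquad v'=qv,\qquad \kappa=g(qv)/g(qv/w).
\]
In \eqref{L} the factor $g(x_n)=0$ removes all terms with $n\notin I$. In a
remaining term put $r=s+1$. We combine the factor $i=n$ of the first product
with $C_r$, and the factor $(n,j)$ of the third product with the factor $j$ of
the second. Using \eqref{g} in the first line, we get
\begin{align*}
C_{s+1}(v,w)\,\frac{g(tq^{-s}/w)}{g(qv/w)}&=\kappa\,C_s(v',w),\\
\frac{g(tq^{-s-1}x_i/w)}{g(vx_i/w)}&=\frac{g(tq^{-s}x'_i/w)}{g(v'x'_i/w)}
&&(i\in I,\ i\neq n),\\
\frac{g(x_j)}{g(q^{-s-1}x_j/w)}\cdot\frac{g(x_j/q)}{g(x_j)}
&=\frac{g(x'_j)}{g(q^{-s}x'_j/w)}&&(j\notin I).
\end{align*}
In \eqref{R} it is the terms with $n\in I$ that are removed. Combining the
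factor $j=n$ with $C_r$, and the factor $(i,n)$ with the factor $i$, we get
\begin{align*}
C_r(v,w)\,\frac{g(q^{r+1}v)}{g(qv/w)}&=\kappa\,C_r(v',w),\\
\frac{g(x_i)}{g(q^rvx_i/t)}\cdot\frac{g(x_i/q)}{g(x_i)}
&=\frac{g(x'_i)}{g(q^rv'x'_i/t)}&&(i\in I),\\
\frac{g(q^rvx_j)}{g(vx_j/w)}&=\frac{g(q^rv'x'_j)}{g(v'x'_j/w)}
&&(j\notin I,\ j\neq n).
\end{align*}
All other factors depend only on the ratios $x_i/x_j=x'_i/x'_j$ with $i,j<n$.
Consequently $F(x;v,w)=\kappa F(x';v',w)$, which is zero by induction. By
symmetry $F$ vanishes when any $x_i$ equals $q$. By \eqref{odd} it also vanishes
when $\bar x_i=q$, that is, when $x_i=tw/v$. This proves \eqref{zeros}.

\medskip\noindent\textit{The degree.}
Change variables by
\[
v=e/w,\qquad x_i=wy_i,
\]
fix generic $e,q,t,y_1,\dots,y_n$, and regard $F$ as a function of $w$. The
quantities $x_i/w$, $vx_i$ and $x_i/x_j$ are now constant. Hence a summand of
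\eqref{L} or \eqref{R} depends on $w$ only through $C_r(v,w)$ and, for each
$i\in[n]$, exactly one of the factors $g(wy_i)$ and $1/g(vy_i)$. Let
\[
P(z)=\theta(vz)\theta(wz)=z\br{w,1/z},\qquad
D=(qv/t,qw/t)_n\prod_{i=1}^n\theta(vy_i/q)\theta(wy_i/t).
\]
Then
\begin{align*}
(qv/t,qw/t)_n\cdot C_r(v,w)
&=\Bigl(\frac qt\Bigr)^r\prod_{k=1}^rP(q^{k-1})\prod_{k=r+1}^nP(q^k/t),\\
\theta(vy_i/q)\theta(wy_i/t)\cdot g(wy_i)&=P(y_i/q),\\
\theta(vy_i/q)\theta(wy_i/t)\cdot g(vy_i)^{-1}&=P(y_i/t).
\end{align*}
So $DF$ is a function of the kind considered in Lemma~\ref{interp}, with
$m=2n$. By \eqref{zeros} it vanishes at the $2n+1$ points
\[
w=1,\qquad w=q/y_i,\qquad w=ey_i/t\qquad(i\in[n]).
\]
If $a$ and $b$ are two different entries of this list, then $a/b$ and $e/ab$ are
nonconstant monomials in $e,q,t,y_1,\dots,y_n$, so that $\br{a,b}\neq0$. The
lemma gives $DF=0$, and hence $F=0$.\qed

\section{Proof of Ruijsenaars' identity}\label{secR}

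We end by extracting \eqref{Ruij} from Theorem~\ref{main}. The case $r=0$ is
trivial, so fix $r\in[n]$ and take $q$, $t$ and $x$ generic. For $v=tw$ the
coefficient of the subsets of size $s$ in \eqref{L} and \eqref{R} is
\[
C_s(tw,w)=\Bigl(\frac qt\Bigr)^s\frac{(tw)_s}{(qw/t)_s}\,
\frac{\theta(w)}{\theta(q^sw)}.
\]
Multiply the identity $L=R$ by $\theta(q^rw)$ and let $w\to q^{-r}$. Only the
subsets of size $r$ survive, all with the same nonzero coefficient. Since now
$q^{-r}/w=1$ and $v/w=q^rv=t$, every factor in the first two products of
\eqref{L} and of \eqref{R} equals $1$. What remains is \eqref{Ruij}, which is
therefore also a consequence of \eqref{inv} and \eqref{three} by polynomial
interpolation.

\begin{thebibliography}{99}

\bibitem{BDKK}
Belousov N., Derkachov S., Kharchev S., Khoroshkin S.,
Hypergeometric identities related to Ruijsenaars systems,
arXiv:2303.07350.

\bibitem{Bult}
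van de Bult F.J.,
An elliptic hypergeometric integral with $W(F_4)$ symmetry,
\textit{Ramanujan J.} \textbf{25} (2011), 1--20, arXiv:0909.4793.

\bibitem{GaiurRoubtsov}
Gaiur I., Roubtsov V.,
Elliptic Cartier--Foata--Capelli integrability and the Fay identity,
arXiv:2612.16577.

\bibitem{HLNR}
Halln\"as M., Langmann E., Noumi M., Rosengren H.,
Higher order deformed elliptic Ruijsenaars operators,
\textit{Comm. Math. Phys.} \textbf{392} (2022), 659--689, arXiv:2105.02536.

\bibitem{Izergin}
Izergin A.G.,
Partition function of the six-vertex model in a finite volume,
\textit{Soviet Phys. Dokl.} \textbf{32} (1987), 878--879.

\bibitem{Koornwinder}
Koornwinder T.H.,
On the equivalence of two fundamental theta identities,
arXiv:1401.5368.

\bibitem{Korepin}
Korepin V.E.,
Calculation of norms of Bethe wave functions,
\textit{Comm. Math. Phys.} \textbf{86} (1982), 391--418.

\bibitem{LSW}
Langer R., Schlosser M.J., Warnaar S.O.,
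Theta functions, elliptic hypergeometric series, and Kawanaka's Macdonald
polynomial conjecture,
\textit{SIGMA} \textbf{5} (2009), 055, 20 pages, arXiv:0905.4033.

\bibitem{OS}
Ohkawa R., Shiraishi J.,
$K$-theoretic wall-crossing formulas and multiple basic hypergeometric series,
arXiv:2402.04571.

\bibitem{RR}
Rains E., Rosengren H.,
$Q$-operators for the Ruijsenaars model,
arXiv:2503.18057.

\bibitem{Rosengren}
Rosengren H.,
Elliptic hypergeometric functions,
arXiv:1608.06161.

\bibitem{Ruijsenaars}
Ruijsenaars S.N.M.,
Complete integrability of relativistic Calogero--Moser systems and elliptic
function identities,
\textit{Comm. Math. Phys.} \textbf{110} (1987), 191--213.

\end{thebibliography}

\end{document}
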